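\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fR}{\mathfrak{R}}

\title{\bf A Short Derivation of the Lax Operator and Casimir Eigenvalues for the Quantised Orthosymplectic Superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Lax operator of a quantum superalgebra yields a solution of the Yang--Baxter equation for each of its modules, as well as a family of Casimir invariants. For $U_q[osp(m|n)]$ with $m>2$, Dancer determined both this operator and the eigenvalues of the invariants by long case-by-case calculations.

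In this paper both theorems are given short proofs. The recursion relations for the Lax operator are shown to be a single matrix entry of the Yang--Baxter equation. The $R$-matrix of the vector representation is not needed in advance, since the same entry determines it. The Casimir eigenvalues then follow from one trace identity and a telescoping product, which is valid for every highest weight.
\end{abstract}

\section{Introduction}

The Yang--Baxter equation entered physics through particular solvable models \cite{Yang,Baxter}, and at first its solutions were found one at a time. Drinfeld's double construction \cite{Drinfeld} and its graded versions \cite{KT,Yamane} changed this by attaching a universal solution $\cR$ to each quantum superalgebra. For applications one usually wants something more concrete, namely the Lax operator $R=(\pi\otimes\id)\cR$, where $\pi$ is the vector representation.

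For $U_q[osp(m|n)]$ with $m>2$ this operator was found in Dancer's thesis \cite[Theorem 4.3.1]{Dancer}; see also Dancer, Gould and Links \cite{DGL1}. There the intertwining property is expanded for each kind of simple root, and the resulting tables of relations are condensed into one recursion. The coproduct and the lowering generators are then checked separately, and the vector representation is evaluated family by family. The second main result of the thesis \cite[Theorem 6.4.1]{Dancer}, also in \cite{DGL2}, gives the eigenvalues of the Casimir invariants built from $R$. Following \cite{PP,LZ}, it is proved by deriving a Perelomov--Popov matrix from a multi-index recursion and then solving for its left and right eigenvectors. Recent work on the centres of quantum groups rests on this calculation \cite{DZ}.

Other routes to Lax operators are known. Once $\fR=(\pi\otimes\pi)\cR$ has been calculated, relations among the entries of $R$ can be read from the Yang--Baxter equation. This idea is due to Faddeev, Reshetikhin and Takhtajan \cite{FRT} (see also \cite[Chapter 8]{KS}), and Hong and Tsymbaliuk \cite{HT2} have developed it for orthosymplectic superalgebras. The calculation of $\fR$ is then a separate task, carried out in \cite{Scheunert,Mehta} and, for all choices of simple roots, in \cite{HT1}. Algethami, Kryazhevskikh and Mudrov \cite{AKM} have recently recovered $\fR$ by running the intertwining relations along a Hasse diagram.

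We also use the idea of \cite{FRT}, but without a prior calculation of $\fR$. The point is that one suitably chosen entry of the Yang--Baxter equation contains only one unknown coefficient of $\fR$, and this coefficient belongs to a pair of indices lying closer together. A single induction therefore gives all the recursion relations and $\fR$ at once. For the Casimir invariants we obtain the Perelomov--Popov matrix by one weighted sum, and avoid its eigenvectors by using a generating function. Such generating functions go back to Perelomov and Popov, and the shape of ours is familiar from the theory of Birman--Murakami--Wenzl algebras \cite{BB,DRV,SW}, although none of that theory is needed here.

The only substantial result we quote is the existence of the universal $R$-matrix. It is presupposed by the statements of both theorems and is also assumed in \cite{Dancer}. No explicit formula for it is used.

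Section 2 fixes the notation. The Lax operator is derived in Section 3, with the result stated as Theorem \ref{lax}. Section 4 records $\fR$ and a trace identity, and Section 5 treats the Casimir invariants, ending with Theorem \ref{cas}.

\section{The Quantum Superalgebra $U_q[osp(m|n)]$}

\subsection{The Root System}

Let $m>2$ and $n=2k\geq0$, and set $l=\lfloor m/2\rfloor$, $r=k+l$ and $N=m+n$. Indices run from $1$ to $N$, with $\ol a=N+1-a$. The grading is $[a]=0$ for $k<a\leq k+m$ and $[a]=1$ otherwise. The weights $\ve_1,\dots,\ve_r$ form an orthogonal basis with $(\ve_a,\ve_a)=(-1)^{[a]}$, and the remaining weights are defined by $\ve_{\ol a}=-\ve_a$. In particular $\ve_{r+1}=0$ when $m$ is odd. The weights called $\delta_\mu$ and $\ve_i$ in \cite{Dancer} are our $\ve_\mu$ and $\ve_{k+i}$, and the condition written there as $\ve_b>\ve_a$ becomes $b<a$.

Fix a non-zero complex number $q$ which is not a root of unity, together with a value of $\log q$, and put $\kappa=q-q^{-1}$. We often use that $(\ve_a,\ve_c)=0$ unless $c=a$ or $\ol a$, and that
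\begin{gather}
\ve_a+\ve_c=\ve_{a'}+\ve_{c'}\neq0\quad\Longrightarrow\quad\{a,c\}=\{a',c'\},\label{pairs}\\
q^{(\ve_a,\ve_a)}-q^{-(\ve_a,\ve_a)}=(-1)^{[a]}\kappa\qquad\text{if }\ve_a\neq0.\label{kap}
\end{gather}

The simple roots are
\begin{equation}\label{roots}
\alpha_j=\ve_j-\ve_{j+1}\quad(j<r),\qquad
\alpha_r=\begin{cases}\ve_r-\ve_{r+1},&m\text{ odd},\\ \ve_{r-1}-\ve_{r+1},&m\text{ even}.\end{cases}
\end{equation}
Call a pair of indices $(b,a)$ \emph{simple} if $\ve_b-\ve_a$ is a simple root. Each simple root comes from exactly two pairs: the pair $(b,a)$ displayed in \eqref{roots}, and its mirror image $(\ol a,\ol b)$. Thus the simple pairs are the pairs $(b,b+1)$, except that for even $m$ the pair $(r,r+1)$ is replaced by $(r-1,r+1)$ and $(r,r+2)$. For even $m$ we call $(r,r+1)$ the \emph{exceptional} pair.

The graded half-sum of positive roots is given by
\[
2\rho=\sum_{\mu=1}^k(n-m+2-2\mu)\ve_\mu+\sum_{i=1}^l(m-2i)\ve_{k+i},
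\]
and $(2\rho,\alpha)=(\alpha,\alpha)$ for each simple root $\alpha$.

\subsection{The Generators and the Vector Representation}

The superalgebra $U=U_q[osp(m|n)]$ has generators $e_j,f_j$ $(1\leq j\leq r)$ of weights $\pm\alpha_j$, which are odd only for $j=k$, and Cartan elements $K_\lambda=q^{h_\lambda}$, where $h_\lambda$ is linear in the weight $\lambda$. We abbreviate $K_{\ve_a}$ to $K_a$. The relations are
\[
K_\lambda K_\mu=K_{\lambda+\mu},\qquad K_\lambda x=q^{(\lambda,\beta)}xK_\lambda\ \text{ for $x$ of weight }\beta,\qquad
[e_i,f_j]=\delta_{ij}\frac{K_{\alpha_j}-K_{-\alpha_j}}{\kappa},
\]
together with the standard and extra $q$-Serre relations \cite{Yamane}, whose form will not matter. Brackets denote graded commutators, and tensors multiply by $(x\otimes y)(x'\otimes y')=(-1)^{[y][x']}xx'\otimes yy'$. The coproduct is
\[
\Delta(K_\lambda)=K_\lambda\otimes K_\lambda,\qquad
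\Delta(x)=K_{\alpha_j/2}\otimes x+x\otimes K_{-\alpha_j/2}\quad(x=e_j,f_j).
\]

Let $V$ be the graded space whose $a$th basis vector has degree $[a]$ and weight $\ve_a$, and let $E^a_b$ be the matrix unit in row $a$ and column $b$. Put $\xi_a=1$ if $[a]=0$, and $\xi_a=-\xi_{\ol a}=(-1)^a$ for $a\leq k$. Define
\[
\theta_{ba}=(-1)^{[b]([a]+[b])}\xi_a\xi_b,\qquad F_{ba}=E^b_a-\theta_{ba}E^{\ol a}_{\ol b}.
\]
Since $\xi_{\ol a}=(-1)^{[a]}\xi_a$, these signs satisfy
\begin{equation}\label{signs}
\theta_{\ol a\,\ol b}=\theta_{ba},\qquad \theta_{b\ol b}=(-1)^{[b]},\qquad
(-1)^{([b]+[c])([a]+[c])}\theta_{bc}\theta_{ca}=\theta_{ba}.
\end{equation}
With $(b,a)$ the pair displayed for $\alpha_j$ in \eqref{roots}, the vector representation is
\[
\pi(e_j)=F_{ba},\qquad\pi(f_j)=(-1)^{[b]}F_{ab},\qquad\pi(K_\lambda)=\sum_cq^{(\lambda,\ve_c)}E^c_c.
\]

\subsection{The Universal $R$-matrix}

Let $U^+$ (respectively $U^-$) be generated by the Cartan elements and the $e_j$ (respectively the $f_j$). The double construction \cite{Drinfeld,KT,Yamane} provides an even element
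\begin{equation}\label{univ}
\cR=q^{\sum_{a=1}^r(-1)^{[a]}h_{\ve_a}\otimes h_{\ve_a}}\Bigl(1\otimes1+\sum_\beta\Theta_\beta\Bigr)
\end{equation}
of a completion of $U^-\otimes U^+$. Here $\beta$ runs over the non-zero sums of simple roots, and the two tensor factors of $\Theta_\beta$ have weights $-\beta$ and $\beta$. Writing a superscript $T$ for the graded twist, it satisfies
\begin{equation}\label{axioms}
\cR\Delta(x)=\Delta^T(x)\cR\quad(x\in U),\qquad(\id\otimes\Delta)\cR=\cR_{13}\cR_{12}.
\end{equation}
We set
\[
R=(\pi\otimes\id)\cR,\qquad R^T=(\pi\otimes\id)\cR^T,\qquad\fR=(\pi\otimes\pi)\cR.
\]
These are finite sums, because $V$ has finitely many weights and $\pi\otimes\id$ sends the prefactor in \eqref{univ} to $\sum_aE^a_a\otimes K_a$. By \eqref{axioms} we have $\cR_{23}\cR_{13}\cR_{12}=\bigl((\id\otimes\Delta^T)\cR\bigr)\cR_{23}=\cR_{12}\cR_{13}\cR_{23}$, which gives the Yang--Baxter equation
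\begin{equation}\label{ybe}
\fR_{12}R_{13}R_{23}=R_{23}R_{13}\fR_{12}.
\end{equation}

\section{Deriving the Lax Operator}

Write $R=\sum_{a,b}E^a_b\otimes L_{ab}$, so that $L_{ab}$ has degree $[a]+[b]$ and weight $\ve_b-\ve_a$. By \eqref{univ}, $L_{aa}=K_a$, and an off-diagonal entry vanishes unless its weight is a sum of simple roots. The first non-zero coordinate of such a sum in the basis $\ve_1,\dots,\ve_r$ is positive, so $L_{ab}=0$ for $b>a$. For $b<a$ we define $\hs_{ba}$ and $\ts_{ba}$ by
\begin{equation}\label{defs}
L_{ab}=(-1)^{[b]}\kappa\,\ts_{ba},\qquad\ts_{ba}=K_a\hs_{ba}.
\end{equation}
Our task is to determine the $\hs_{ba}$. The first two steps use the intertwining property as in \cite{Dancer}, but for all simple roots together.

\subsection{The $q$-Commutation Relations}

Fix $j$, and write $e=e_j$, $\alpha=\alpha_j$ and $\pi(e)=\sum\eta_{ab}E^a_b$. Apply $\pi\otimes\id$ to $\cR\Delta(e)=\Delta^T(e)\cR$. The coefficient of $E^a_b$ is
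\begin{multline}\label{int}
q^{\frac12(\alpha,\ve_b)}L_{ab}\,e-(-1)^{([a]+[b])[e]}q^{-\frac12(\alpha,\ve_a)}e\,L_{ab}\\
=\sum_c\Bigl(\eta_{ac}K_{\alpha/2}L_{cb}-(-1)^{([a]+[c])[e]}\eta_{cb}L_{ac}K_{-\alpha/2}\Bigr).
\end{multline}
Now $\eta_{ac}=0$ unless $\ve_c=\ve_a-\alpha$, and $\eta_{cb}=0$ unless $\ve_c=\ve_b+\alpha$. Suppose $b<a$ and neither of these is a weight of $V$, so that the right-hand side vanishes. Substituting \eqref{defs} and cancelling $K_a$ on the left gives
\[
q^{\frac12(\alpha,\ve_b)}\hs_{ba}\,e=(-1)^{([a]+[b])[e]}q^{-\frac32(\alpha,\ve_a)}e\,\hs_{ba}.
\]
Multiplying on the right by $q^{\frac12(\alpha,\ve_b)}K_{\alpha/2}$, we obtain
\begin{equation}\label{qcom}
q^{(\alpha,\ve_b)}\hs_{ba}\,eK_{\alpha/2}=(-1)^{([a]+[b])[e]}q^{-(\alpha,\ve_a)}eK_{\alpha/2}\,\hs_{ba}.
\end{equation}

\subsection{The Fundamental Values}

Let $(b,a)$ be either of the pairs with $\ve_b-\ve_a=\alpha$. Then $(\ve_a,\ve_b)=0$ and $\eta_{ba}=\pm1$, and \eqref{signs} shows that $\pi(e)=\eta_{ba}F_{ba}$.

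If $\ve_b\neq0$, then $\ve_b+\alpha$ is not a weight of $V$. With $s=(\ve_b,\ve_b)$, the $(b,b)$ case of \eqref{int} reads
\[
q^{-s/2}(q^s-q^{-s})K_be=\eta_{ba}K_{\alpha/2}L_{ab}.
\]
If $\ve_b=0$, then $\ve_a=-\alpha$, $(\alpha,\alpha)=1$ and $[a]=[b]=0$, and the $(a,a)$ case reads
\[
q^{1/2}\kappa K_ae=\eta_{ba}L_{ab}K_{-\alpha/2}.
\]
By \eqref{kap} and \eqref{defs}, either equation gives
\begin{equation}\label{fund}
\boxed{\hs_{ba}=\eta_{ba}\,q^{\frac12(\ve_a,\ve_a)}\,eK_{\alpha/2}.}
\end{equation}
For the exceptional pair the weight $2\ve_r=\alpha_r-\alpha_{r-1}$ is not a sum of simple roots, so $\hs_{r\ol r}=0$ when $m$ is even.

\subsection{The Remaining Values}\label{rem}

Call $c$ an \emph{intermediate index} for $(b,a)$ if $b<c<a$ and $c\neq\ol a,\ol b$. Every pair $b<a$ which is neither simple nor exceptional has one. Indeed, $b<\ol a$ means $a+b\leq N$, while $\ol b<a$ means $a+b\geq N+2$, so at most one of $\ol a,\ol b$ lies strictly between $b$ and $a$. A pair without an intermediate index therefore has $a=b+1$, or else $a=b+2$ and $b+1\in\{\ol a,\ol b\}$. In the second case $m$ is even and the pair is $(r-1,r+1)$ or $(r,r+2)$. All these pairs are simple or exceptional.

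Let $w_{ab}$ be the $(b,a)$ entry of the matrix $\pi(L_{ab})$, that is, the coefficient of $E^a_b\otimes E^b_a$ in $\fR$. Let $c$ be an intermediate index for $(b,a)$. Since $\fR$ has weight zero, \eqref{pairs} gives
\[
(E^a_a\otimes E^c_c)\,\fR=E^a_a\otimes E^c_c+w_{ac}\,E^a_c\otimes E^c_a,\qquad
\fR\,(E^c_c\otimes E^b_b)=E^c_c\otimes E^b_b.
\]
Here the diagonal coefficients are $q^{(\ve_a,\ve_c)}=q^{(\ve_b,\ve_c)}=1$, and the second formula has no off-diagonal term because $L_{bc}=0$. The coefficient of $E^a_c\otimes E^c_b$ in the Yang--Baxter equation \eqref{ybe} is therefore
\[
(-1)^{([a]+[c])([b]+[c])}L_{ac}L_{cb}+w_{ac}K_cL_{ab}=L_{cb}L_{ac},
\]
or equivalently
\begin{equation}\label{key}
\boxed{w_{ac}\,K_c\,\ts_{ba}=(-1)^{[c]}\kappa\,[\ts_{bc},\ts_{ca}].}
\end{equation}

It remains to find the number $w_{ac}$, and \eqref{key} does this too. We show by induction on $a-b$ that
\begin{equation}\label{vec}
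\pi(\ts_{ba})=G_{ba},\qquad\text{where}\quad G_{ba}=E^b_a-\theta_{ba}\,q^{(\rho,\ve_a-\ve_b)}E^{\ol a}_{\ol b}\qquad(b<a).
\end{equation}
For the exceptional pair both sides vanish, as $(\rho,\ve_r)=0$. For a simple pair, \eqref{fund} gives
\[
\pi(\ts_{ba})=q^{\frac12(\ve_a,\ve_a)}\pi(K_a)F_{ba}\,\pi(K_{\alpha/2})=E^b_a-\theta_{ba}\,q^{-\frac12(\alpha,\alpha)}E^{\ol a}_{\ol b}=G_{ba}.
\]
Any other pair has an intermediate index $c$, and we may assume \eqref{vec} for $(b,c)$ and $(c,a)$. As $c\neq\ol a$, the $(c,a)$ entry of $G_{ca}$ is $1$, so
\begin{equation}\label{wac}
w_{ac}=(-1)^{[c]}\kappa.
\end{equation}
Because $c\neq\ol a,\ol b$ and $a\neq b$, just one term survives in each of the products
\[
G_{bc}G_{ca}=E^b_a,\qquad G_{ca}G_{bc}=\theta_{bc}\theta_{ca}\,q^{(\rho,\ve_a-\ve_b)}E^{\ol a}_{\ol b}.
\]
Hence $[G_{bc},G_{ca}]=G_{ba}$ by \eqref{signs}. Now \eqref{key} gives $\pi(\ts_{ba})=\pi(K_c)^{-1}G_{ba}=G_{ba}$, since $\ve_c$ is orthogonal to $\ve_a$ and $\ve_b$. This completes the induction.

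It follows that \eqref{wac} holds for every intermediate index of every pair, and \eqref{key} becomes
\[
K_cK_a\hs_{ba}=[K_c\hs_{bc},K_a\hs_{ca}].
\]
We move the Cartan elements to the left using $\hs_{bc}K_a=q^{-(\ve_b,\ve_a)}K_a\hs_{bc}$ and $\hs_{ca}K_c=q^{-(\ve_c,\ve_c)}K_c\hs_{ca}$, and cancel them. The result is the recursion in part (ii) of the theorem below.

\subsection{The Lax Operator}

To write out \eqref{fund}, note that $\eta_{ba}=1$ for the pairs displayed in \eqref{roots}. For their mirror images $\eta_{\ol a\,\ol b}=-\theta_{ba}$, which is $1$, $(-1)^k$ or $-1$ according as $j<k$, $j=k$ or $j>k$. We have thus proved the main theorem of \cite{Dancer}.

\begin{theorem}\label{lax}
For $m>2$ and even $n\geq0$, the Lax operator $R=(\pi\otimes\id)\cR$ of $U_q[osp(m|n)]$ is
\[
R=\sum_aE^a_a\otimes q^{h_{\ve_a}}+(q-q^{-1})\sum_{b<a}(-1)^{[b]}E^a_b\otimes q^{h_{\ve_a}}\hs_{ba}.
\]
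With $\hat e_j=e_jK_{\alpha_j/2}$, the operators $\hs_{ba}$ have the fundamental values
\begin{align*}
\hs_{j\,j+1}&=\hs_{\ol{j+1}\,\ol j}=q^{-\frac12}\hat e_j,&&1\leq j<k,\\
\hs_{k\,k+1}&=(-1)^kq\,\hs_{\ol{k+1}\,\ol k}=q^{\frac12}\hat e_k,&&k\geq1,\\
\hs_{j\,j+1}&=-\hs_{\ol{j+1}\,\ol j}=q^{\frac12}\hat e_j,&&k<j<r,\\
\hs_{r\,r+1}&=-q^{-\frac12}\hs_{r+1\,\ol r}=\hat e_r,&&m\text{ odd},\\
\hs_{r-1\,\ol r}&=-\hs_{r\,\ol{r-1}}=q^{\frac12}\hat e_r,\qquad\hs_{r\ol r}=0,&&m\text{ even},
\end{align*}
and obey the following relations.

\smallskip\noindent
(i) If $b<a$ and neither $\ve_a-\alpha_j$ nor $\ve_b+\alpha_j$ is a weight of $V$, then
\[
q^{(\alpha_j,\ve_b)}\hs_{ba}\,\hat e_j-(-1)^{([a]+[b])[e_j]}q^{-(\alpha_j,\ve_a)}\hat e_j\,\hs_{ba}=0.
\]
(ii) If $b<c<a$ and $c\neq\ol a,\ol b$, then
\[
\hs_{ba}=q^{-(\ve_b,\ve_a)}\hs_{bc}\hs_{ca}-q^{-(\ve_c,\ve_c)}(-1)^{([b]+[c])([a]+[c])}\hs_{ca}\hs_{bc}.
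\]
The fundamental values and (ii) determine every $\hs_{ba}$.
\end{theorem}

No consistency checks remain, since the $\hs_{ba}$ were defined as entries of $(\pi\otimes\id)\cR$ from the outset. In particular $R$ inherits the intertwining property for all of $U$, and the second equation of \eqref{axioms} gives the coproduct
\begin{equation}\label{cop}
\Delta(L_{ab})=\sum_cL_{cb}\otimes L_{ac}.
\end{equation}

\section{The $R$-matrix in the Vector Representation}

Equation \eqref{vec} already contains the formula for $\fR$ calculated in \cite[Chapter 5]{Dancer}.

\begin{theorem}
The $R$-matrix $\fR=(\pi\otimes\pi)\cR$ is
\[
\fR=\sum_{a,b}q^{(\ve_a,\ve_b)}E^a_a\otimes E^b_b+(q-q^{-1})\sum_{b<a}(-1)^{[b]}E^a_b\otimes\Bigl(E^b_a-\theta_{ba}\,q^{(\rho,\ve_a-\ve_b)}E^{\ol a}_{\ol b}\Bigr).
\]
\end{theorem}

We need one consequence, the Markov property known from the construction of link invariants \cite{LGZ}. Set
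\[
d_a=(-1)^{[a]}q^{(2\rho,\ve_a)},\qquad\gamma_a=q^{(\ve_a,2\rho+\ve_a)},\qquad\nu=\gamma_1=q^{m-n-1}.
\]
The theorem and \eqref{signs} give
\begin{equation}\label{w}
q^{(2\rho,\ve_b)}w_{ab}=\begin{cases}\kappa(d_b-\delta_{b\ol a}),&b<a,\\ \gamma_a,&b=a,\\0,&b>a.\end{cases}
\end{equation}
Let $b<N$. If $b\neq N-r$, then $(b,b+1)$ is simple and $\ve_b\neq0$. From $(2\rho,\alpha)=(\alpha,\alpha)$ we get
\begin{equation}\label{gam}
\gamma_{b+1}=q^{(\ve_b,2\rho-\ve_b)},
\end{equation}
so $\gamma_b-\gamma_{b+1}=\kappa d_b$ by \eqref{kap}. If $b=N-r$, then $d_b=1$ and $\gamma_b=\gamma_{b+1}$, so $\gamma_b-\gamma_{b+1}=\kappa(d_b-1)$. Since $\ol a<a$ exactly when $N-r<a$, the sum of \eqref{w} over $b$ telescopes to $\gamma_1$. That is,
\begin{equation}\label{markov}
\boxed{\sum_bq^{(2\rho,\ve_b)}w_{ab}=\nu\quad\text{for every }a.}
\end{equation}

\section{Eigenvalues of the Casimir Invariants}

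\subsection{The Invariants}

For $\Gamma=\sum E^a_b\otimes\Gamma_{ab}$ in $(\End V)\otimes U$ define
\[
\tau(\Gamma)=(\str\otimes\id)\bigl((\pi(K_{2\rho})\otimes1)\Gamma\bigr)=\sum_ad_a\Gamma_{aa}.
\]
The invariants considered in \cite{Dancer} are
\[
C_p=\tau(A^p),\qquad A=\frac{R^TR-1}{q-q^{-1}},\qquad p\geq0.
\]
It is convenient to put $X=\nu R^TR$ and to let $\Gamma$ be any polynomial in $X$. Then $\Gamma$ is even, has weight zero, and by \eqref{axioms} commutes with $\partial(x)=(\pi\otimes\id)\Delta(x)$ for all $x\in U$.

That $\tau(\Gamma)$ is central is a theorem of Zhang and Gould \cite{ZG}, and can be seen as follows. Let $\alpha=\alpha_j$ and let $x$ be $e_jK_{\alpha/2}$ or $f_jK_{\alpha/2}$, so that $\Delta(x)=K_\alpha\otimes x+x\otimes1$. Applying $\tau$ to $(\pi(K_{-\alpha})\otimes1)[\partial(x),\Gamma]=0$ and using the cyclicity of the supertrace gives
\[
[x,\tau(\Gamma)]+(\str\otimes\id)\bigl((\pi([K_{2\rho-\alpha},x])\otimes1)\Gamma\bigr)=0.
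\]
The second term vanishes because $(2\rho-\alpha,\alpha)=0$. As $\tau(\Gamma)$ also has weight zero, it is central.

\subsection{The Perelomov--Popov Matrix}

Take any highest weight module, with highest weight vector $|\Lambda\rangle$ of weight $\Lambda$. An element $x\in U$ of weight zero multiplies $|\Lambda\rangle$ by a scalar, denoted $\langle x\rangle$. Put $t_a(\Gamma)=\langle\Gamma_{aa}\rangle$, so that the eigenvalue of $\tau(\Gamma)$ is $\chi_\Lambda(\tau(\Gamma))=\sum_ad_at_a(\Gamma)$.

Fix $a$. The diagonal entries of $R^T$ are the $K_c$. Its other entries lower weights, so they cannot produce a non-zero vector of weight $\Lambda$. Hence
\begin{equation}\label{tY}
t_a(X\Gamma)=\nu\,q^{(\Lambda,\ve_a)}\sum_cY_c,\qquad\text{where}\quad Y_c=(-1)^{[a]+[c]}\langle L_{ac}\Gamma_{ca}\rangle.
\end{equation}
By \eqref{cop}, $\Gamma$ commutes with $\partial(L_{ab})=\sum_c\pi(L_{cb})\otimes L_{ac}$ for each $b$. We take the coefficient of $E^b_a$ in $\partial(L_{ab})\Gamma=\Gamma\,\partial(L_{ab})$ and apply it to $|\Lambda\rangle$. On the left, weights show that row $b$ of $\pi(L_{cb})$ has only the entry $w_{cb}$, in column $c$. On the right only $c=a$ contributes, since otherwise $L_{ac}|\Lambda\rangle=0$, and column $a$ of $\pi(L_{ab})$ has only the entry $w_{ab}$, in row $b$. Therefore
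\[
\sum_cw_{cb}Y_c=q^{(\Lambda,\ve_a)}w_{ab}\,t_b(\Gamma).
\]
Multiply by $q^{(2\rho,\ve_b)}$ and sum over $b$. By \eqref{markov} the left-hand side becomes $\nu\sum_cY_c$, so \eqref{tY} gives
\begin{equation}\label{PP}
\boxed{t_a(X\Gamma)=\sum_bM_{ab}\,t_b(\Gamma),\qquad M_{ab}=z_a\,q^{(2\rho,\ve_b)}w_{ab},\qquad z_a=q^{2(\Lambda,\ve_a)}.}
\end{equation}
Since $t_b(1)=1$, for every polynomial $P$ we have
\begin{equation}\label{poly}
\chi_\Lambda\bigl(\tau(P(X))\bigr)=\sum_{a,b}d_aP(M)_{ab}.
\end{equation}

\subsection{Summing the Series}

Let $u$ be an indeterminate, and set
\[
x_a=q^{(\ve_a,2\Lambda+2\rho+\ve_a)},\qquad y_a=q^{(\ve_a,2\Lambda+2\rho-\ve_a)},\qquad g_a=\frac{u-y_a}{u-x_a}.
\]
By \eqref{w} and \eqref{markov}, $M$ is lower triangular, with diagonal entries $x_a$ and row sums $\nu z_a$. Introduce the formal series
\[
T_a=\sum_{p\geq1}\sum_b(M^p)_{ab}\,u^{-p},\qquad S_a=\nu+\kappa\sum_{b\leq a}d_bT_b.
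\]
Then $S_0=\nu$, and by \eqref{poly} $S_N$ is a generating function for the eigenvalues. We have $uT_a=\nu z_a+\sum_bM_{ab}T_b$, which by \eqref{w} reads
\[
(u-x_a)T_a=\begin{cases}z_aS_{a-1},&a\leq\ol a,\\ z_a(S_{a-1}-\kappa T_{\ol a}),&a>\ol a.\end{cases}
\]
Now $S_a=S_{a-1}+\kappa d_aT_a$ and $z_az_{\ol a}=1$, while $\kappa d_az_a=x_a-y_a$ whenever $\ve_a\neq0$. So for $1\leq a\leq r$,
\begin{equation}\label{S}
S_a=g_aS_{a-1},\qquad S_{\ol a}=g_{\ol a}S_{\ol a-1}-\frac{\kappa^2d_{\ol a}\,S_{a-1}}{(u-x_a)(u-x_{\ol a})}.
\end{equation}
When $m$ is odd, the middle index gives in addition $S_{r+1}=\bigl(1+\frac{\kappa}{u-1}\bigr)S_r$.

The last term of \eqref{S} can be absorbed. Put $\omega_0=\nu^{-1}$ and $\omega_a=q^{(\ve_a,\ve_a-2\rho)}$ for $1\leq a\leq r$, so that $\omega_{a-1}=\gamma_a^{-1}$ by \eqref{gam}. Comparing the three coefficients with the help of \eqref{kap}, we find
\begin{equation}\label{quad}
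\omega_a(u-y_a)(u-y_{\ol a})-\omega_{a-1}(u-x_a)(u-x_{\ol a})=\kappa d_{\ol a}\,(u^2-1).
\end{equation}
Using this to eliminate $d_{\ol a}$ from \eqref{S} gives
\[
H_{a-1}=g_{\ol a}H_a\quad(1\leq a\leq r),\qquad\text{where}\quad H_a=S_{N-a}-\frac{\kappa\,\omega_aS_a}{u^2-1}.
\]
At one end, $H_0=S_N-\kappa/(u^2-1)$. At the other, $\omega_r$ is $q$ for even $m$ and $1$ for odd $m$, so $H_r=\varphi(u)S_r=\nu\varphi(u)g_1\cdots g_r$ with
\begin{equation}\label{phi}
\varphi(u)=1-\frac{\kappa q}{u^2-1}\quad(m\text{ even}),\qquad\varphi(u)=1+\frac{\kappa u}{u^2-1}\quad(m\text{ odd}).
\end{equation}
As $g_{r+1}=1$ for odd $m$, we conclude that for every $\Lambda$
\begin{equation}\label{gen}
\boxed{\nu+\kappa\sum_{p\geq1}\chi_\Lambda\bigl(\tau(X^p)\bigr)u^{-p}=\frac{\kappa}{u^2-1}+\nu\,\varphi(u)\prod_{a=1}^N\frac{u-y_a}{u-x_a}.}
\end{equation}

\subsection{Reading off the Eigenvalues}

Suppose first that the $x_a$ are distinct, and that $x_a^2\neq1$ whenever $\ve_a\neq0$. Then $M$ is diagonalisable, so \eqref{poly} equals $\sum_ac_aP(x_a)$ for some numbers $c_a$ independent of $P$. The left-hand side of \eqref{gen} is then $\nu+\kappa\sum_ac_ax_a/(u-x_a)$. For $\ve_a\neq0$, the residue at $u=x_a$ gives
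\begin{equation}\label{ca}
c_a=(-1)^{[a]}\nu\,q^{-(\ve_a,\ve_a)}\varphi(x_a)\prod_{b\neq a}\frac{x_a-y_b}{x_a-x_b}.
\end{equation}
For odd $m$ there is also $x_{r+1}=1$. Setting $u=1$ in \eqref{quad} gives $g_a(1)g_{\ol a}(1)=\omega_{a-1}/\omega_a$ for $a\leq r$, so $\nu\prod_{b\neq r+1}g_b(1)=1$. The residue of \eqref{gen} at $u=1$ now gives $\kappa c_{r+1}=\kappa/2+\kappa/2$. Thus $c_{r+1}=1$, which is \eqref{ca} with the factor $\varphi(x_a)$ omitted.

For general $\Lambda$, observe that the right-hand side of \eqref{poly} is a Laurent polynomial in $z_1,\dots,z_r$. Our evaluation of it used only the entries of $M$, so it is valid when $z_1,\dots,z_r$ are independent indeterminates, and in that case the conditions on $x_a=\gamma_az_a$ hold. Taking $P(x)=\bigl((x/\nu-1)/\kappa\bigr)^p$, we obtain the second main theorem of \cite{Dancer}.

\begin{theorem}\label{cas}
For $m>2$ and even $n\geq0$, the elements $C_p$ $(p\geq0)$ are Casimir invariants of $U_q[osp(m|n)]$. On any highest weight module with highest weight $\Lambda$, and in particular on the irreducible finite-dimensional ones, their eigenvalues are
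\[
\chi_\Lambda(C_p)=\sum_a(-1)^{[a]}q^{m-n-1-(\ve_a,\ve_a)}f(a)\left[\frac{q^{n-m+1}x_a-1}{q-q^{-1}}\right]^p\prod_{b\neq a}\frac{x_a-y_b}{x_a-x_b},
\]
where $x_a=q^{(\ve_a,2\Lambda+2\rho+\ve_a)}$, $y_a=q^{(\ve_a,2\Lambda+2\rho-\ve_a)}$ and
\[
f(a)=\begin{cases}
1-(q-q^{-1})\,q/(x_a^2-1),&m\text{ even},\\
1+(q-q^{-1})\,x_a/(x_a^2-1),&m\text{ odd},\ \ve_a\neq0,\\
1,&m\text{ odd},\ \ve_a=0.
\end{cases}
\]
The sum is a Laurent polynomial in $q^{2(\Lambda,\ve_1)},\dots,q^{2(\Lambda,\ve_r)}$. If some denominator vanishes, the eigenvalue is the value of this polynomial.
\end{theorem}

\section{Conclusion}

The Lax operator of $U_q[osp(m|n)]$ is governed by two matrix entries: \eqref{int}, from the intertwining property, and \eqref{key}, from the Yang--Baxter equation. The second gives the recursion for every intermediate index directly, and the induction which fixes its one unknown coefficient also produces the vector $R$-matrix. Neither a root-by-root list of relations nor a decomposition of $V\otimes V$ is required.

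The coefficients $w_{ab}$ of that $R$-matrix are, up to diagonal factors, the entries of the Perelomov--Popov matrix. The resulting product formula \eqref{gen} holds for all highest weights, so it also covers the case of repeated eigenvalues, which is stated without proof in \cite{Dancer}.

\begin{thebibliography}{99}

\bibitem{AKM} D.~Algethami, N.~Kryazhevskikh and A.~Mudrov. Orthosymplectic R-matrix from Hasse diagrams. arXiv:2611.26284.

\bibitem{Baxter} R.~J. Baxter. Partition function of the eight-vertex lattice model. {\em Ann. of Phys.}, {\bf 70}:193--228, (1972).

\bibitem{BB} A.~Beliakova and C.~Blanchet. Skein construction of idempotents in Birman--Murakami--Wenzl algebras. {\em Math. Ann.}, {\bf 321}:347--373, (2001).

\bibitem{DZ} Y.~Dai and Y.~Zhang. Higher-order Casimir elements and hook partitions for quantum groups of types B, C and D. arXiv:2509.17327.

\bibitem{Dancer} K.~A. Dancer. {\em Solutions to the Yang--Baxter Equation and Casimir Invariants for the Quantised Orthosymplectic Superalgebra}. PhD thesis, The University of Queensland, 2004. arXiv:math/0511426.

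\bibitem{DGL1} K.~A. Dancer, M.~D. Gould and J.~Links. Lax operator for the quantised orthosymplectic superalgebra $U_q[osp(m|n)]$. arXiv:math/0504373.

\bibitem{DGL2} K.~A. Dancer, M.~D. Gould and J.~Links. Eigenvalues of Casimir invariants for $U_q[osp(m|n)]$. arXiv:math/0506110.

\bibitem{DRV} Z.~Daugherty, A.~Ram and R.~Virk. Affine and degenerate affine BMW algebras: actions on tensor space. arXiv:1205.1852.

\bibitem{Drinfeld} V.~G. Drinfeld. Quantum groups. In {\em Proceedings of the International Congress of Mathematicians}, pages 798--820. Amer. Math. Soc., (1987).

\bibitem{FRT} L.~D. Faddeev, N.~Yu. Reshetikhin and L.~A. Takhtajan. Quantization of Lie groups and Lie algebras. {\em Leningrad Math. J.}, {\bf 1}:193--225, (1990).

\bibitem{HT1} K.~Hong and A.~Tsymbaliuk. Orthosymplectic $R$-matrices. {\em Lett. Math. Phys.}, {\bf 116}:55, (2026). arXiv:2408.16720.

\bibitem{HT2} K.~Hong and A.~Tsymbaliuk. Orthosymplectic quantum groups revisited. arXiv:2604.21785.

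\bibitem{KT} S.~M. Khoroshkin and V.~N. Tolstoy. Universal $R$-matrix for quantized (super)algebras. {\em Comm. Math. Phys.}, {\bf 141}:599--617, (1991).

\bibitem{KS} A.~Klimyk and K.~Schm\"udgen. {\em Quantum Groups and Their Representations}. Springer, Berlin, 1997.

\bibitem{LGZ} J.~R. Links, M.~D. Gould and R.~B. Zhang. Quantum supergroups, link polynomials and representations of the braid generator. {\em Rev. Math. Phys.}, {\bf 5}:345--361, (1993).

\bibitem{LZ} J.~R. Links and R.~B. Zhang. Eigenvalues of Casimir invariants of $U_q(gl(m|n))$. {\em J. Math. Phys.}, {\bf 34}:6016--6024, (1993).

\bibitem{Mehta} M.~Mehta. {\em New Solutions of the Yang--Baxter Equation Associated with Quantised Orthosymplectic Lie Superalgebras}. PhD thesis, The University of Queensland, 2003.

\bibitem{PP} A.~M. Perelomov and V.~S. Popov. Casimir operators for the orthogonal and symplectic groups. {\em Sov. J. Nucl. Phys.}, {\bf 3}:819--824, (1966).

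\bibitem{SW} A.~Savage and B.~Webster. Bubbles in the affine Brauer and Kauffman categories. arXiv:2408.07000.

\bibitem{Scheunert} M.~Scheunert. The $R$-matrix of the symplecto-orthogonal quantum superalgebra $U_q(spo(2n|2m))$ in the vector representation. arXiv:math/0004032.

\bibitem{Yamane} H.~Yamane. Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices. {\em Publ. Res. Inst. Math. Sci.}, {\bf 30}:15--87, (1994).

\bibitem{Yang} C.~N. Yang. Some exact results for the many-body problem in one dimension with repulsive delta-function interaction. {\em Phys. Rev. Lett.}, {\bf 19}:1312--1315, (1967).

\bibitem{ZG} R.~B. Zhang and M.~D. Gould. Universal $R$-matrices and invariants of quantum supergroups. {\em J. Math. Phys.}, {\bf 32}:3261--3267, (1991).

\end{thebibliography}

\end{document}
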